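\documentclass[aps,letterpaper,nofootinbib,preprint,amsmath,amssymb]{revtex4-1}

\def\cF{{\mathcal F}}
\def\rI{{\rm I}}
\def\rII{{\rm II}}
\def\rIII{{\rm III}}
\def\rIV{{\rm IV}}
\def\inn{{\rm in}}
\def\out{{\rm out}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{center}
{\bf{\Large Tunneling during Quantum Collapse without Symmetry}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\centerline{ABSTRACT}
\bigskip

The wave functionals of spherical dust collapse are matched across the apparent horizon by a factor
$e^{-S/2}$, where $S$ is the Bekenstein-Hawking entropy. This has been shown for special solutions of WKB
form, using a prescribed complex contour. We show that the factor is exact for general states in the metric
representation of Einstein gravity, with no symmetry, with any minimally coupled matter added to the dust,
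and in any dimension. The continuation across the horizon is forced by the positivity of the spatial metric.
If the flux is conserved at the apparent horizon, the relative probability of reflection is exactly $e^{-S}$,
even for thick and entangled shells. We also obtain in closed form the probability of any pattern of trapped,
anti-trapped and untrapped shells, and a sharp lower bound on the probability that a collapsing body is
found anti-trapped.

\vfill\eject

\section{Introduction}

The thermodynamics of black holes was discovered by treating the geometry classically \cite{bek,haw}, and a
quantum theory of gravity is expected to explain it. In particular, such a theory should say why the area of
a horizon governs transition probabilities, and whether it still does so while the black hole is forming and
the geometry is fluctuating.

Canonical quantization has supplied a partial answer. Following Kucha\v r \cite{kuchar}, the
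Lema\^\i tre-Tolman-Bondi (LTB) models of spherical dust can be described by the area radius and the mass
function, and their Wheeler-DeWitt equation can be solved on a lattice of shells \cite{vws,kmv}. In this
``mass representation'' the wave functions are singular at the apparent horizon. Vaz and Wijewardhana
\cite{vw} joined them by analytic continuation and found that each shell acquires the square root of a
Boltzmann factor. Requiring the flux to be conserved at the horizon, they obtained
$P_{\rm ref}/P_{\rm abs}=e^{-S}$ for the whole cloud, and they asked how generic this result is. Vaz and
Lochan \cite{vl} extended it to non-marginal dust with a negative cosmological constant in any dimension.
Theirs is the most general version known to us. The same matching was later used in \cite{vaz,svw}.

The derivation in \cite{vl} is limited in several ways. It needs spherical symmetry, pure dust and a
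non-vanishing surface gravity. It applies to solutions that factorize over the shells and have exactly the
WKB form, and corrections were anticipated for other solutions \cite{vw}. Moreover, the contour has to be
chosen, and it yields only half of the exponent. The other half is attributed to an imaginary shift of the
dust time.

The same exponent is known from the tunneling of self-gravitating thin shells \cite{kw,pw,bbn}, from a
general argument based on the boundary term at the horizon \cite{mp}, and from complex scattering solutions
\cite{bls}. These calculations are semi-classical. Kuchiev \cite{kuchiev} obtained a thermal reflection
coefficient for test particles on a fixed background. Operators for the null expansions have been
constructed in spherical symmetry \cite{hw,flmz}.

Here we remove the limitations listed above. We assume that states are square integrable functionals of a
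positive spatial metric, in a sense made precise in section III, and we carry out the passage to the mass
representation exactly. The wave functions on the two sides of the horizon then turn out to be values of one
holomorphic function, for every state. For a shell of any shape and thickness, across which the area grows
by $4\hbar G S_i$, the currents at the horizon obey
\beq
J_\out=e^{-S_i}J_\inn+j_\rIV,
\label{intro}
\eeq
where $j_\rIV$ is the net current leaving the anti-trapped (white hole) region. The currents exist whenever
the volume of the shell has a finite fourth moment. Conservation of flux between the untrapped and trapped
regions means $j_\rIV=0$, and the reflection law of \cite{vl} follows. We also obtain relations between
probabilities that hold in all states, with no condition on the flux. Since the Hamiltonian is never used,
the results apply to any dynamics that acts on these states.

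Several of our tools are borrowed. That analyticity in null coordinates produces a thermal factor is the
mechanism of \cite{unruh,dr,hh}, and its formulation through the affine group and the Mellin transform is
given in \cite{akg}. Affine commutation relations have long been used to keep the metric positive
\cite{ik,klauder}, and the area is known to be conjugate to a boost angle \cite{ct}. Our boosted variables
are modeled on those of two dimensional dilaton gravity \cite{cjz,bk}, and Bessel functions have appeared as
mass eigenfunctions in vacuum models \cite{cdf,kl}. What we add is that a finite set of such variables closes
exactly in the theory without symmetry, and that the positivity of the volume then fixes the matching.

In section II we introduce the averaged null expansions and their canonical structure. In section III we
construct the mass representation and show that its probabilities are unique. In section IV we derive the
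matching conditions, the trapping probabilities and the reflection law for the entire body, and compare with
the LTB functionals. Section V discusses the scope of the results.

\section{Collapse without Symmetry in $d$ Dimensions}

\subsection{The classical shells}

Consider Einstein gravity in $d=n+2\geq3$ dimensions, with signature $(-,+,\ldots,+)$, Newton's constant $G$
and any cosmological constant. The matter includes a dust, whose proper time $\tau$ and comoving labels serve
as coordinates. It may also include any fields whose Lagrangian is free of derivatives of the metric, such as
fluids with pressure, scalar fields and gauge fields. We take the slices of constant $\tau$ to be spacelike,
with metric $q_{ab}$, future unit normal $u$ and extrinsic curvature $K_{ab}=\frac12{\mathcal L}_uq_{ab}$.

Let $r$ be a function of the labels whose level sets are nested closed surfaces. We call them leaves and
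place no restriction on their shape. The spatial line element is
\beq
dl^2=L^2dr^2+\gamma_{AB}(d\vartheta^A+\beta^Adr)(d\vartheta^B+\beta^Bdr),
\eeq
where all coefficients depend on all coordinates, and the outward unit normal of a leaf is
$s^a=L^{-1}(1,-\beta^A)$. The null normals $u\pm s$ have the expansions
\beq
\theta_\pm=k\pm h,\qquad k=(q^{ab}-s^as^b)K_{ab},\qquad h=\nabla_as^a.
\eeq
Because $\sqrt q=L\sqrt\gamma$, the density
\beq
\sqrt q\,h=\partial_r\sqrt\gamma-\partial_A(\sqrt\gamma\,\beta^A)
\label{density}
\eeq
does not depend on $L$.

Choose $r_0<r_1<\cdots<r_N$ and let the $i^{\rm th}$ shell, $B_i$, be the region $r_{i-1}<r<r_i$. The shells
need not be thin. To each we assign
\beq
V_i=\int_{B_i}\sqrt q,\qquad p_i=-\frac1{8\pi\hbar G}\int_{B_i}\sqrt q\,k,\qquad
\nu_i=\frac1{8\pi\hbar G}\int_{B_i}\sqrt q\,h.
\label{vars}
\eeq
If $A_i$ is the area of the leaf $r=r_i$, integration of \eqref{density} gives
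\beq
S_i\equiv2\pi\nu_i=\frac{A_i-A_{i-1}}{4\hbar G},\qquad S\equiv\sum_iS_i=\frac{A_N-A_0}{4\hbar G}.
\label{entropy}
\eeq
The shells may also be cut into angular cells, as finely as one wishes. Everything below holds for these
cells, with $S_i=2\pi\nu_i$ defined by \eqref{vars}, and the sum $S$ is unchanged.

The volume averages of the expansions over a shell are
\beq
\bar\theta_{\pm,i}=\pm\frac{8\pi\hbar G}{V_i}(\nu_i\mp p_i).
\label{averages}
\eeq
The signs of $(\bar\theta_+,-\bar\theta_-)$ define four sectors, which we number like the quadrants of the
Kruskal diagram. Sector I, with signs $(+,+)$, is the ordinary exterior. Sector II, $(-,+)$, is trapped.
Sector III, $(-,-)$, is untrapped with both expansions reversed. Sector IV, $(+,-)$, is anti-trapped.

For round spheres of radius $R$ and a cosmological constant $-\Lambda$,
\beq
-\frac{R^2}{n^2}\,\theta_+\theta_-=\cF=1-\frac F{R^{n-1}}+\frac{2\Lambda R^2}{n(n+1)},
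\label{spherical}
\eeq
where $F$ is the mass function of \cite{vl}. Thus, at a given radius, to specify the mass is to specify the
product of the expansions. It is this product that continues to make sense without symmetry.

\subsection{The Canonical Variables}

In dust coordinates the constraints can be solved for the momenta of the dust. There remain the metric and its
momentum $\pi^{ab}=\sqrt q\,(K^{ab}-Kq^{ab})/16\pi G$, with their usual brackets, the other matter fields,
and a Hamiltonian that generates evolution in $\tau$ \cite{brown,ghtw}.

Consider the stretch $L\to e^tL$, applied inside $B_i$ only. It changes the metric by
$\delta q_{ab}=2s_as_b\,\delta t$, so its generator is $\int_{B_i}2\pi^{ab}s_as_b=\hbar p_i$. It multiplies
$V_i$ by $e^t$ and, by \eqref{density}, leaves every $\nu_j$ fixed. Stretches of different shells commute.
Therefore
\beq
\{V_i,\hbar p_j\}=\delta_{ij}V_i,
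\label{affine}
\eeq
and all other brackets among the variables \eqref{vars} vanish. No degree of freedom has been discarded in
reaching \eqref{affine}. The shells only select the observables that we study.

We now suppress the shell index. The null normals are defined up to a boost,
$u\pm s\to e^{\mp\eta}(u\pm s)$, and we keep one such angle for each shell. Set
\beq
v_\pm=Ve^{\pm\eta},\qquad x_\pm=\pm\frac{e^{\mp\eta}\,\bar\theta_\pm}{16\pi\hbar G}=\frac{\nu\mp p}{2v_\pm}.
\label{null}
\eeq
By substitution,
\beq
-x_+dv_++x_-dv_-=p\,d\ln V-\nu\,d\eta.
\eeq
We therefore adjoin $\eta$ to the phase space together with a momentum $p_\eta$ and the constraint
$p_\eta+\nu\approx0$, so that the gauge $\eta=0$ gives back the original system. With $-p_\eta$ in place of
$\nu$ in \eqref{null}, $(v_\pm,\mp x_\pm)$ are canonical pairs in units of $\hbar$. In particular the two
expansions commute. The boost invariant information in them consists of the sector and of
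\beq
z=x_+x_-=\frac{\nu^2-p^2}{4V^2}.
\eeq
By \eqref{spherical}, $z$ is a positive multiple of $\cF$ for a thin spherical shell, and in general we refer
to $z=0$ as the horizon.

The passage from $V$ to $z$ is Kucha\v r's transformation. Let $\xi=\frac12\ln|x_+/x_-|$. At $\eta=0$ we have
$d\xi=(p\,d\nu-\nu\,dp)/(\nu^2-p^2)$, and hence
\beq
p\,d\ln V=-\frac p2\,d\ln|z|-\xi\,d\nu+d\left[p+\frac\nu2\ln\left|\frac{\nu-p}{\nu+p}\right|\right].
\label{generating}
\eeq
For a thin spherical shell with $d=4$ and $\hbar=G=1$, one has $\nu=RR'dr$ and $p=LP_Ldr$, and the bracket is
the integrand of the generating functional in \cite{kuchar}. The transformation \eqref{generating} is singular
at the horizon, whereas \eqref{null} is not. We will quantize \eqref{null}.

\section{Quantum States in the Mass Representation}

Our assumption is the following. A state is a square integrable functional on a space of positive spatial
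metrics and matter configurations, on which the $V_i$ and $\nu_i$ are finite. The stretches act on this space
(so $L$ may jump between shells), they map sets of measure zero to sets of measure zero, and the $\hat p_i$
generate their unitary action. This is true on a lattice with any positive density on the metric variables. In
the continuum it is true, for instance, of any probability measure on smooth configurations once it has been
averaged over the stretches with a positive weight.

A configuration is specified by $V_1,\ldots,V_N$ and by the configuration $y$ that results from stretching
every shell to unit volume. The $\nu_i$ depend on $y$ alone. Averaging the measure over the stretches with a
positive weight does not change its null sets, and makes it equivalent to Lebesgue measure in the $V_i$ times
a measure $d\mu(y)$. After absorbing the square root of a density into the wave functional, we therefore have
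\beq
\|\psi\|^2=\int d\mu(y)\int\prod_i2V_i\,dV_i\;|\psi(V_1,\ldots,V_N;y)|^2,\qquad
\hat p_i=-i\left(V_i\frac\partial{\partial V_i}+1\right).
\eeq
We work at fixed $y$ and $\tau$, and begin with one shell.

The constraint on $p_\eta$ is solved by $\phi(v_+,v_-)=e^{-i\nu\eta}\psi(V)$. Since the metric is positive,
$\phi$ lives on the quadrant $v_\pm>0$, where $dv_+dv_-=2V\,dV\,d\eta$. The expansions are represented by
\beq
\hat x_\pm=\pm i\frac\partial{\partial v_\pm},\qquad\text{so that}\qquad
\hat z=\frac1{2V}(\nu^2-\hat p^2)\frac1{2V}.
\label{operators}
\eeq
This fixes our factor ordering.

Being momenta on a half line, the $\hat x_\pm$ have no self-adjoint extensions on the quadrant. Their joint
distribution is nevertheless unambiguous. Let $W$ be any isometry from $L^2$ of the quadrant into a space with
commuting self-adjoint operators $X_\pm$, such that $X_\pm W\phi=W\hat x_\pm\phi$ for smooth $\phi$ of compact
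support. Let $U_\pm(t)=e^{\pm itX_\pm}$, and let $T_\pm(t)$ translate a function by $t\geq0$ toward larger
$v_\pm$. These translations keep the support inside the quadrant, so $U_\pm(-t)WT_\pm(t)\phi$ has vanishing
$t$ derivative and $U_\pm(t)W=WT_\pm(t)$. For $t,t'\geq0$ it follows that
\beq
W^\dagger U_+(t)U_-(t')W=T_+(t)T_-(t'),\qquad W^\dagger U_+(-t)U_-(t')W=T_+(t)^\dagger T_-(t').
\eeq
These relations and their adjoints give the characteristic function of $(X_+,X_-)$ for all arguments, and the
right hand sides do not involve $W$. All representations in which the expansions are diagonal thus assign the
same probabilities, and we may use the Fourier transform,
\beq
\Psi(x_+,x_-)=\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty dv_+dv_-\,e^{ix_+v_+-ix_-v_-}\phi(v_+,v_-).
\label{fourier}
\eeq
It commutes with boosts and can be applied at each value of $\nu$ separately.

Put $a=-ix_+$ and $b=ix_-$. Because $v_\pm>0$, the integral converges absolutely and is holomorphic when $a$
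and $b$ have positive real parts. For positive $a$ and $b$, shift $\eta$ by $\frac12\ln(b/a)$ and use
$\int d\eta\,e^{-i\nu\eta-w\cosh\eta}=2K_{i\nu}(w)$.\footnote{The standard properties of $K_{i\nu}$ and
$\Gamma$ used in this paper can be found in chapters 10 and 5 of \cite{dlmf}.} The result, which extends to
complex $a$ and $b$ by analyticity, is
\beq
\Psi=\left(\frac ab\right)^{i\nu/2}g(ab),\qquad
g(z)=\frac2\pi\int_0^\infty dV\,V\,K_{i\nu}(2V\sqrt z)\,\psi(V).
\label{bessel}
\eeq
The function $g$ is holomorphic in the cut plane $|\arg z|<\pi$.

To reach the cut, expand in eigenfunctions of $\hat p$,
$\psi=(4\pi)^{-1/2}\int dp\,\tilde\psi(p)V^{ip-1}$, so that $\|\psi\|^2=\int dp\,|\tilde\psi|^2$. The kernel
in \eqref{bessel} is square integrable, and Parseval's theorem together with the Mellin transform of
$K_{i\nu}$ gives
\beq
g(z)=\frac1{\sqrt{4\pi}}\int dp\,\lambda(p)\,\tilde\psi(p)\,z^{-(1+ip)/2},\qquad
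\lambda(p)=\frac1{2\pi}\,\Gamma\!\left(\frac{1+ip+i\nu}2\right)\Gamma\!\left(\frac{1+ip-i\nu}2\right).
\label{mellin}
\eeq
From $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$ we find
\beq
|\lambda(p)|^{-2}=Z\equiv2\cosh\pi\nu+2\cosh\pi p.
\eeq
On the ray $z=\rho e^{i\varphi}$, \eqref{mellin} is a Fourier integral in $\ln\rho$, and therefore
\beq
\int_0^\infty d\rho\,|g(\rho e^{i\varphi})|^2=\int dp\,\frac{e^{\varphi p}}Z\,|\tilde\psi(p)|^2.
\label{rays}
\eeq
Since $e^{\varphi p}\leq Z$ for $|\varphi|\leq\pi$, dominated convergence shows that $g$ has mean square
limits on both sides of the cut, and that \eqref{rays} holds for them.

Now let $x_\pm$ become real. Then $\arg a=-\frac\pi2\,{\rm sgn}\,x_+$ and $\arg b=\frac\pi2\,{\rm sgn}\,x_-$.
In sector $w$ we obtain $\Psi=e^{i\nu\xi}\Psi_w(z)$, where
\beq
\begin{aligned}
\Psi_\rI(z)&=e^{\pi\nu/2}g(z), &\qquad \Psi_\rIII(z)&=e^{-\pi\nu/2}g(z), &\qquad z&>0,\\
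\Psi_\rII(z)&=g(z+i0), & \Psi_\rIV(z)&=g(z-i0), & z&<0.
\end{aligned}
\label{sectors}
\eeq
These are the wave functions in the mass representation. The measure is $dx_+dx_-=dz\,d\xi$, and the integral
over $\xi$, like the one over $\eta$, is the volume of the boost group and is dropped. By \eqref{rays} the four
sectors carry the weights $e^{\pm\pi\nu}/Z$ and $e^{\pm\pi p}/Z$. These add up to one, so
\beq
\sum_w\int dz\,|\Psi_w(z)|^2=\|\psi\|^2.
\label{isometry}
\eeq

There is also a converse. Let $g$ be holomorphic in the cut plane, with uniformly bounded square integrals
along the rays. By the Paley-Wiener theorem for the strip $|{\rm Im}\,\zeta|<\pi$ \cite{paley},
$e^{\zeta/2}g(e^\zeta)=\int dp\,f(p)e^{-ip\zeta/2}$ with $\int dp\,|f|^2\cosh\pi p<\infty$. Then $f/\lambda$
is square integrable, and $g$ has the form \eqref{mellin}. Hence four wave functions describe a normalizable
state if and only if they arise, through \eqref{sectors}, from a single function of this kind.

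\section{Tunneling}

Equation \eqref{sectors} is an exact matching condition, and it leaves no contour to be chosen. We now work out
its consequences, first for one shell and then for the entire body.

\subsection{Shell Wave Functions}

Take $\nu>0$, so that the area increases outward, and suppose that $\langle V^4\rangle$ is finite. The Schwarz
inequality then gives $\int dV\,V(1+V^{1/2})|\psi|<\infty$. For ${\rm Re}\,w\geq0$,
\beq
K_{i\nu}(2w)=\tfrac12\Gamma(i\nu)w^{-i\nu}+\tfrac12\Gamma(-i\nu)w^{i\nu}+\varepsilon(w),\qquad
|\varepsilon|+|w\varepsilon'|\leq c_\nu|w|^{1/2}.
\label{kernel}
\eeq
For $|w|\leq1$ the bound follows from the power series, which gives $O(|w|^2)$. For $|w|\geq1$ it holds because
$w^{\pm i\nu}$ are bounded in the half plane, while $K_{i\nu}$ and $K'_{i\nu}$ are $O(|w|^{-1/2})$. Inserting
\eqref{kernel} into \eqref{bessel}, we find
\beq
g(z)=e^{-\pi\nu/2}\left(C_\inn z^{-i\nu/2}+C_\out z^{i\nu/2}\right)+O(|z|^{1/4}),
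\label{expansion}
\eeq
up to and including the cut. The remainder obeys the same estimate after one application of $z\partial_z$. The
coefficients are
\beq
C_{\inn,\out}=\frac{e^{\pi\nu/2}\,\Gamma(\pm i\nu)}\pi\int_0^\infty dV\,V^{1\mp i\nu}\psi(V).
\label{coefficients}
\eeq
Write $f_\inn=C_\inn|z|^{-i\nu/2}$ and $f_\out=C_\out|z|^{i\nu/2}$, and recall that $\pi\nu=S_i/2$. Near the
horizon \eqref{sectors} becomes
\beq
\begin{aligned}
\Psi_\rI&\simeq f_\inn+f_\out, &\qquad \Psi_\rIII&\simeq e^{-S_i/2}(f_\inn+f_\out),\\
\Psi_\rII&\simeq f_\inn+e^{-S_i/2}f_\out, & \Psi_\rIV&\simeq e^{-S_i/2}f_\inn+f_\out.
\end{aligned}
\label{matching}
\eeq
The names of the two waves are explained by restoring the factor $e^{i\nu\xi}$. The first is then proportional
to $|x_-|^{-i\nu}$ and passes smoothly through $x_+=0$, from the exterior to the trapped sector. The second is
proportional to $|x_+|^{i\nu}$ and passes smoothly from the anti-trapped sector to the exterior.

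The two matched solutions of \cite{vl} appear in \eqref{matching} as $f_\inn$ in sectors I and IV, and $f_\out$
in sectors III and IV. We can also see why the contour alone gave half of the exponent in \cite{vw}. Continuing
$g$ from the positive axis to the cut produces $e^{\pm S_i/4}$. The remaining factor comes from
$(a/b)^{i\nu/2}$, and without it \eqref{isometry} would fail. The dust time stays real throughout.

In the mass representation the operator $\hat V^2=\partial_{x_+}\partial_{x_-}$ acts on $\Psi_w$ as
$\partial_zz\partial_z+\nu^2/4z$. It has the same singularity at the horizon as the Klein-Gordon operator for a
dust shell in \cite{vw,vl}. We use the corresponding Klein-Gordon current,\footnote{In \cite{vw} the current
contains $|\cF|$ in place of $\cF$, and the direction of a wave is read from its phase velocity, so the
interior waves are named differently there. With our sign, a wave that crosses the horizon smoothly keeps its
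current.}
\beq
j_w=\lim_{z\to0}{\rm Im}\left(\Psi_w^*\,z\partial_z\Psi_w\right),
\eeq
which is positive toward increasing $z$. The cross terms between $f_\inn$ and $f_\out$ cancel. With
$J_{\inn,\out}=\frac\nu2|C_{\inn,\out}|^2$ we obtain
\beq
\begin{aligned}
j_\rI&=J_\out-J_\inn, &\qquad j_\rIII&=e^{-S_i}(J_\out-J_\inn),\\
j_\rII&=e^{-S_i}J_\out-J_\inn, & j_\rIV&=J_\out-e^{-S_i}J_\inn.
\end{aligned}
\label{currents}
\eeq
The last of these is \eqref{intro}. They also give $j_\rI+j_\rIII=j_\rII+j_\rIV$ identically.

As in \cite{vw,vl}, we now ask that the flux be conserved across the apparent horizon. The untrapped side
consists of sectors I and III and the trapped side is sector II, so the condition is $j_\rI+j_\rIII=j_\rII$.
It is equivalent to $j_\rIV=0$, that is, to the absence of any net exchange with a white hole. The ratio of the
squared amplitudes of the outgoing and ingoing exterior waves is then
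\beq
\frac{P_{{\rm ref},i}}{P_{{\rm abs},i}}\equiv\frac{|C_\out|^2}{|C_\inn|^2}=e^{-S_i}.
\label{shellratio}
\eeq
If we only ask that the white hole not absorb, $j_\rIV\geq0$, the ratio is at least $e^{-S_i}$. Some condition
of this kind is indispensable: the functions $V^{\pm i\nu}$ in \eqref{coefficients} are linearly independent, so
every pair $(C_\inn,C_\out)$ occurs in some state.

Suppose that the shell is spherical and that both of its faces lie on the apparent horizon. The first law,
$dM=\kappa\,dA/8\pi G$, then gives $S_i=\int2\pi\,dM/\hbar\kappa$, where $\kappa=\frac12\partial_R\cF$. For a
thin shell of energy $\omega_i$, \eqref{shellratio} reduces to the Boltzmann factor
$e^{-2\pi\omega_i/\hbar\kappa}$ of \cite{vl}. Our derivation made no use of $\kappa$, however, and applies
equally to degenerate horizons.

It was proposed in \cite{vaz} that collapse is described by the first solution of \cite{vl} alone, so that the
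matter stops at the horizon. This is not possible for the states considered here. If $C_\out=0$, then
\eqref{currents} gives $j_\rII=-J_\inn$, and the entire incident current enters the trapped sector. The
amplitudes in sectors I to IV are then in the ratio $1:1:e^{-S_i/2}:e^{-S_i/2}$. These are the four moduli of the
superposition constructed in \cite{vl}.

\subsection{Trapping Probabilities}

We return to an arbitrary normalized state of $N$ shells, with no condition on its moments, its flux or the signs
of the $\nu_i$. At fixed $y$ the transforms for different shells act on different variables, so they can be
applied in succession. Using \eqref{rays} in each variable and integrating over $y$, the probability of finding
shell $i$ in sector $w_i$ for every $i$ is
\beq
P(w_1,\ldots,w_N)=\Big\langle\prod_iE_{w_i}(\hat p_i,\nu_i)\Big\rangle,
\label{probabilities}
\eeq
where
\beq
E_{\rI,\rIII}=\frac{e^{\pm\pi\nu}}{2\cosh\pi\nu+2\cosh\pi p},\qquad
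E_{\rII,\rIV}=\frac{e^{\pm\pi p}}{2\cosh\pi\nu+2\cosh\pi p}.
\label{gibbs}
\eeq
When $|p|$ and $|\nu|$ are large and well separated, one weight is close to unity, and it belongs to the sector
that \eqref{averages} selects classically. For all $p$ and $\nu$,
\beq
E_\rIII=e^{-S_i}E_\rI,\qquad E_\rII E_\rIV=e^{-S_i}E_\rI^2.
\label{identities}
\eeq

Let $P_w$ be the probability that all the shells are in sector $w$. It is strictly positive in every state. Let
$\langle\cdots\rangle_\rI$ denote the average conditioned on their all being in sector I, and suppose that
$\langle S\rangle_\rI$ exists. The $\hat p_i$ and $\nu_i$ commute, so \eqref{probabilities} is an ordinary average
over their joint distribution. The first identity in \eqref{identities} gives
\beq
\frac{P_\rIII}{P_\rI}=\langle e^{-S}\rangle_\rI.
\label{reversal}
\eeq
The second, with the Schwarz inequality, gives $\sqrt{P_\rII P_\rIV}\geq\langle e^{-S/2}\rangle_\rI P_\rI$. By the
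convexity of the exponential we conclude that
\beq
P_\rII\,P_\rIV\geq e^{-\langle S\rangle_\rI}\,P_\rI^2.
\label{bound}
\eeq
The bound is sharp. The ratio of its two sides tends to one for states that concentrate at a single value of the
$p_i$ and $\nu_i$, because the weights \eqref{gibbs} are continuous and positive.

Suppose that the state evolves continuously in $\tau$ and that the body collapses, in the sense that $P_\rII$ is
at first smaller and later larger than $P_\rI$. At some intermediate time the two are equal, and at that time
\beq
\frac{P_\rIV}{P_\rII}\geq e^{-\langle S\rangle_\rI}.
\eeq
Whatever the Hamiltonian, the anti-trapped outcome cannot then be suppressed by more than the entropy factor.

\subsection{Wave Functionals}

Finally we consider the amplitudes $\Psi_{w_1\ldots w_N}(z_1,\ldots,z_N;y)$ of the whole body. By \eqref{sectors},
moving any collection of shells from sector I to sector III multiplies the amplitude by $e^{-S_i/2}$ for each of
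them. In particular,
\beq
\Psi_{\rIII\ldots\rIII}=e^{-S/2}\,\Psi_{\rI\ldots\rI}
\label{functional}
\eeq
in every state and at every untrapped configuration.

For the behavior at the horizon, consider configurations with all $\nu_i>0$ and suppose that
$\langle\prod_i(1+V_i^4)\rangle$ is finite. Then $\psi\prod_iV_i(1+V_i^{1/2})$ is integrable for almost every $y$,
and \eqref{kernel} may be inserted for each shell. Up to a remainder of order $\max_i|z_i|^{1/4}$,
\beq
\Psi_{\rI\ldots\rI}\simeq\sum_{\sigma_1,\ldots,\sigma_N}C_{\sigma_1\ldots\sigma_N}\prod_i|z_i|^{\mp i\nu_i/2}.
\label{channels}
\eeq
Here each $\sigma_i$ is ``in'' (upper sign) or ``out'' (lower sign), and the coefficients are given by applying
\eqref{coefficients} in every variable. They need not factorize. In the other sectors each term is multiplied, shell
by shell, by the factors in \eqref{matching}. Thus the term in which all shells are ingoing enters the trapped region
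with relative amplitude one and the anti-trapped region with relative amplitude $e^{-S/2}$.

Let the flux of each shell be conserved for each choice of the labels $\sigma$ of the others. By
\eqref{shellratio}, changing $\sigma_i$ from ``in'' to ``out'' multiplies $|C|^2$ by $e^{-S_i}$. Such states exist,
since the $2^N$ coefficients can be prescribed independently. Changing the labels one at a time and using
\eqref{entropy}, we arrive at
\beq
\frac{P_{\rm ref}}{P_{\rm abs}}\equiv\frac{|C_{\out\ldots\out}|^2}{|C_{\inn\ldots\inn}|^2}
=\exp\left(-\frac{A_N-A_0}{4\hbar G}\right).
\label{main}
\eeq
The right hand side does not depend on how the body was divided, so no continuum limit has to be taken. If the center
is regular, $A_0=0$. If the outermost leaf is the apparent horizon, the exponent is then the Bekenstein-Hawking
entropy, whatever the shape, charge or rotation of the black hole. For thin spherical shells this identification is
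automatic, because \eqref{channels} is evaluated at $z_N=0$.

As a check, we compare with the LTB functionals of \cite{vl}, whose phases are
\beq
-\frac1\hbar\int dM\left[\alpha\tau\pm\int^RdR\,\frac{\sqrt{1-\alpha^2\cF}}\cF\right].
\eeq
Here $dM$ is the energy of a shell and $\alpha=(1+2E)^{-1/2}$ is fixed by the energy function $E$. Near a
non-degenerate horizon the inner integral is $(2\kappa)^{-1}\ln|\cF|$ plus a smooth function. By the first law, the
singular part of the phase is $\mp\frac1{4\pi}\int dS_h\ln|\cF|$, where $S_h(M)$ is the entropy of a black hole of
mass $M$. For thin spherical shells, the purely ingoing and purely outgoing terms of \eqref{channels} have the
singular phases $\mp\frac1{4\pi}\int dS_R\ln|\cF|$, where $4\hbar GS_R$ is the area of the sphere of radius $R$. The
two entropies agree at the horizon, so $S_R-S_h=\chi\cF$ with $\chi$ smooth, and
\beq
\int d(\chi\cF)\ln|\cF|=\Big[\chi\cF\ln|\cF|\Big]-\int\chi\,d\cF.
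\eeq
The phases therefore differ by a smooth functional and by end point terms that vanish at the horizon. The two
functionals of \cite{vl} have the singularities of two of the $2^N$ terms in \eqref{channels}.

\section{Conclusions}

We have derived the matching of wave functionals across the apparent horizon without solving the Wheeler-DeWitt
equation. The volume of a shell, the generator of its radial stretches and the increase of area across it form a
closed algebra in full general relativity. Since the volume is positive, the wave functional is holomorphic in the
null expansions, and since the area generates boosts, continuing it between sectors produces powers of $e^{-S_i/4}$.
The matching condition \eqref{sectors}, the probabilities \eqref{probabilities} and the relations \eqref{reversal},
\eqref{bound} and \eqref{functional} hold in every state. The reflection law \eqref{main} holds in states with finite
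fourth moments of the volumes and a conserved flux. Spherical symmetry, the restriction to pure dust, the
factorization and WKB form of the state, and the choice of contour have all been removed from the result of \cite{vl}.

The scope of these statements should be kept in mind. We have assumed a metric representation and the ordering
\eqref{operators}, so loop representations are not covered. We have not constructed the Hamiltonian of the theory
without symmetry. Our results constrain any Hamiltonian that acts in this representation, but whether its solutions
satisfy $j_\rIV=0$ is a question about boundary conditions, and like \cite{vl} we have imposed flux conservation
rather than derived it. Away from the horizon, $S$ measures the areas of the chosen leaves and is not the entropy of
a black hole.

Lastly, the operators \eqref{gibbs} are not projectors. They describe a measurement of the values of the expansions,
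and hence of the mass. The signs of $\nu\mp\hat p$ could be measured sharply, but not together with the mass, since
$\hat p$ does not commute with $\hat z$. The factor $e^{-S}$ is therefore a universal property of the mass
representation, which explains why it was found to be insensitive to the energy function and the cosmological
constant. For the same reason it does not by itself determine a luminosity at infinity. That requires the dynamics.

\end{document}
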